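\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Gev}{\mathcal{G}}
\newcommand{\lstep}[1]{\stackrel{(#1)}{\leq}}

\begin{document}

\title{Patterns of i.i.d.\ Sequences and Their Entropy:\\
Short Proofs of the General Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given for Shamir's bounds on the block entropy of the
\emph{pattern} of an independent and identically distributed (i.i.d.)\ sequence.
All five of his theorems are obtained under their original hypotheses, from two
arguments. The upper bounds follow by applying the data processing inequality to
a randomly relabeled copy of the sequence. The lower bounds follow because the
pattern, together with the ranking of the letters by their counts, determines
the sequence, and this ranking has few likely values. The method of types, the
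comparison of permuted typical sequences, and the optimized sequential code of
the original proofs are not needed. Several lower order terms improve.

{\bf Index Terms}: patterns, entropy, random relabeling, ranking.
\end{abstract}

\section{Introduction}

Patterns arose in universal compression over large or unknown alphabets
\cite{aberg,osz,average}. The pattern of a sequence replaces the first distinct
letter by $1$ wherever it appears, the second by $2$, and so on. For instance,
\emph{abracadabra} becomes $12314151231$. Let $X^n=(X_1,\ldots,X_n)$ be i.i.d.\
with per-letter entropy $H(X)$, and let $\Psi^n$ be its pattern. Since $\Psi^n$
is a function of $X^n$,
\begin{equation}\label{eq:basic}
 H(\Psi^n)=nH(X)-H(X^n\mid\Psi^n).
\end{equation}
For discrete i.i.d.\ sources, the pattern and the sequence have the same entropy
rate \cite{gemelos,osvz}. The last term of \eqref{eq:basic} can nevertheless be
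large when the alphabet grows with $n$.

Shamir \cite{partI} bounded this term from both sides. He sorted the letter
probabilities into bins and showed that the loss is governed by the number of
permutations within the bins, with corrections for rare letters. The arguments
are outlined in \cite{itw}. The sequel \cite{partII} follows the same
derivations, makes the error terms explicit, and treats particular sources. We
know of no other proof. The one in \cite{partI} estimates the probability of a
typical set, compares the probabilities of permuted typical sequences, and
counts exchanges between neighboring bins. For rare letters it adds a sequential
code with optimized parameters and a second large deviations analysis. Another
optimization gives the range of the entropy.

Here two arguments replace these steps. For the upper bounds, the letters in
each bin are shuffled at random. The shuffled sequence has the same pattern as
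$X^n$, so the pattern entropy is at most the mutual information between the two
sequences, and this is bounded by a single-letter entropy. For the lower bounds,
the letters are ranked by their counts. A one-line estimate shows that letters
with well separated probabilities are ranked correctly. The even bins then
appear in order, as do the odd bins, which makes the rankings easy to count. The
same estimate handles the boundary between rare and frequent letters.

The grids and the form of the bounds are Shamir's. So are the ideas of permuting
and averaging within bins, of separating first occurrences from repetitions, of
conditioning on a likely event, and of bounding the term $S_3$ below by a worst
case order and Jensen's inequality. Relabeling is a familiar way to compare the
entropies of labeled and unlabeled structures \cite{choi,paton}, and randomly
permuted sources are compared with products of their marginals in \cite{han}.
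The estimate \eqref{eq:pair} is the classical Chernoff--Bhattacharyya bound (see
\cite[Lemma 10]{byrne} for a special case), and Appendix~A uses the variance
bound of \cite{bhatia}. Both are derived below. The sampling rule in
Section~\ref{sec:genlower} is size-biased sampling \cite{pitman}. The
contribution of this paper is the proof built from these ingredients. It
assumes only textbook entropy inequalities \cite{cover}, and no result of
\cite{partI}.

Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:main}
summarizes the results. Section~\ref{sec:large} presents the two arguments for
sources without rare letters, and Section~\ref{sec:very} extends them to all
sources. Section~\ref{sec:range} treats the range of the entropy. Three short
lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

The letters are $1,\ldots,k$, with probabilities
$0<\theta_1\leq\cdots\leq\theta_k$. The source, including $k$, may depend on $n$
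in any way. We write $\log$ for $\log_2$, $h_2$ for the binary entropy function,
and $x^+$ for $\max\{x,0\}$. Letter $i$ occurs $N_i$ times in $X^n$, and
\[
 p_i=P(N_i>0)=1-(1-\theta_i)^n\geq 1-e^{-n\theta_i},
 \qquad s_i=\sqrt{n\theta_i}.
\]
Except in Section~\ref{sec:range}, we fix $\delta>0$ and assume, as in
\cite{partI}, that
\begin{equation}\label{eq:eps}
 \varepsilon\geq(1+\delta)\frac{\ln\ln n}{\ln n},
 \qquad\text{that is,}\qquad n^{\varepsilon}\geq(\ln n)^{1+\delta}.
\end{equation}
Terms $o(1)$ vanish as $n\to\infty$, uniformly in the source. A letter is
\emph{large} if its probability exceeds $n^{-1+\varepsilon}$, and \emph{small}
otherwise. The number of large letters is $m<n$.

The grid $\eta$ is given by $\eta_0=0$, $\eta_1=n^{-1-\varepsilon}$,
$\eta_2=n^{-1+\varepsilon}$, and
\[
 \eta_b=\frac{\left(b+\lfloor n^{3\varepsilon/2}\rfloor-2\right)^2}
 {n^{1+2\varepsilon}},\qquad b\geq3 .
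\]
Its bin $b$ consists of the letters with $\theta_i\in(\eta_b,\eta_{b+1}]$. This
bin has $k_b$ letters and total probability $\varphi_b$. The number of its
letters that occur in $X^n$ has mean $L_b$, and $\ell_b=\min\{k_b,n\}$. The
subscript $01$ refers to the union of bins $0$ and $1$, which is the set of small
letters. Let $H^{(0,1)}(X)$ be the entropy of the source after each of bins $0$
and $1$ is merged into one letter, and $H^{(01)}(X)$ its entropy after all small
letters are merged into one. Terms that refer to empty bins are zero.

The grid $\xi$ is given by $\xi_b=b^2/n^{1-\varepsilon}$, $b\geq0$. Its bin $b$
consists of the $\kappa_b$ letters with $\theta_i\in(\xi_b,\xi_{b+1}]$. For
$b\geq1$, let $\kappa'_b=0$ if $\kappa_b=0$. Otherwise, let $\kappa'_b$ be the
number of large letters in bins $b-1$, $b$, and $b+1$. Let $A_\xi$ be the last
index with $\xi_b\leq1/2$. At most one letter has probability above $1/2$, so
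sums of $\log k_b!$ or $\log\kappa_b!$ are unchanged if they are stopped at the
last grid point not exceeding $1/2$, as they are in \cite{partI}.

On the scale of the $s_i$, the spacing of the grids is simple:
\begin{align}
 |s_i-s_j|&\leq n^{-\varepsilon}
 &&\text{if $i$ and $j$ share a bin $b\geq2$ of $\eta$,}\label{eq:near}\\
 |s_i-s_j|&\geq n^{\varepsilon/2}
 &&\text{if their bin numbers in $\xi$ differ by at least $2$.}\label{eq:far}
\end{align}

\section{The Main Results}\label{sec:main}

Theorems \ref{thm:ub}--\ref{thm:range} carry the same numbers as in
\cite{partI}, and each implies its counterpart there. When every letter is
large, Theorems \ref{thm:ub} and \ref{thm:lb} give, for $n\geq30$,
\begin{equation}\label{eq:summary}
 (1-\varepsilon)\sum_{b\geq2}\log k_b!\ \leq\ H(X^n\mid\Psi^n)\ \leq\
 \sum_{b\geq1}\log\kappa_b!+k+o(1).
\end{equation}
The original has an additional loss of $o(k)$ on the left, and $k\log3$ in place
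of $k$ on the right. Theorem~\ref{thm:range} removes the dependence on the bins:
if $k\geq3$ and $n\theta_1\geq\ln k$, then
\begin{equation}\label{eq:range}
 k\log\frac{k^{3/2}}{4e^3\sqrt n}\ \leq\ H(X^n\mid\Psi^n)\ \leq\ \log k!.
\end{equation}
For an arbitrary source, Theorems \ref{thm:genub} and \ref{thm:genlb} give
\begin{align}
 H(\Psi^n)&\leq nH^{(0,1)}(X)-(1-\varepsilon)\sum_{b\geq2}\log k_b!+F_0+F_1,
 \label{eq:genub}\\
 H(\Psi^n)&\geq nH^{(01)}(X)-S_1+S_2+S_3-S_4-o(1).\label{eq:genlb}
\end{align}
The terms $F_b$ and $S_j$ are defined with the theorems. The term $S_1$ accounts
for the order of the large letters, and $S_4$ for the way they interleave with
the small ones. The others are the costs of merging small letters.

\section{Bounds for Small and Large Alphabets}\label{sec:large}

The two theorems in this section assume that every letter is large. The three
lemmas hold for every source and are used again later.

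\subsection{An Upper Bound}

\begin{theorem}\label{thm:ub}
Assume \eqref{eq:eps} and $n\geq30$. If every letter is large, then
\[
 H(\Psi^n)\leq nH(X)-(1-\varepsilon)\sum_{b\geq2}\log k_b!.
\]
\end{theorem}

The proof also allows the coefficient $1-e^{-n^\varepsilon}$, at an additive
cost of $kn^{-2\varepsilon}\log e=o(k)$. This covers the refinement noted after
Theorem~1 in \cite{partI}.

\begin{proof}
Start with any source and any partition of its alphabet into classes. For a
class $C$, let $\rho_C$ be the mean probability of its letters, and let $K_C$ be
the number of them that occur in $X^n$. Put
\[
 \Lambda_C=E\log\frac{|C|!}{(|C|-K_C)!},\qquad
 D_C=n\sum_{i\in C}\theta_i\log\frac{\theta_i}{\rho_C}.
\]
Independently of $X^n$, choose $\sigma$ uniformly among the permutations that
map each class onto itself, and set $Y_t=\sigma(X_t)$. Let $T$ be an independent
uniform time in $\{1,\ldots,n\}$. Then
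\begin{equation}\label{eq:chain}
 H(\Psi^n)\ \lstep{a}\ I(X^n;Y^n)=H(Y^n)-H(Y^n\mid X^n)\
 \lstep{b}\ nH(Y_T)-\sum_C\Lambda_C .
\end{equation}
Step $(a)$ is data processing, since $\Psi^n$ is a function of $X^n$ and also a
function of $Y^n$. In $(b)$, $H(Y^n)\leq\sum_tH(Y_t)\leq nH(Y_T)$, and given
$X^n$ the sequence $Y^n$ is uniform on $\prod_C|C|!/(|C|-K_C)!$ values. Each
letter of $C$ has probability $\rho_C$ under $Y_T$, so
$nH(Y_T)=nH(X)+\sum_CD_C$. Hence
\begin{equation}\label{eq:relabel}
 H(\Psi^n)\leq nH(X)-\sum_C(\Lambda_C-D_C).
\end{equation}

\begin{lemma}\label{lem:class}
Let $v=\min_{i\in C}s_i$, and suppose that $s_i\leq v+w$ for all $i\in C$. Then
\[
 \Lambda_C\geq\bigl(1-e^{-v^2}\bigr)\log|C|!,\qquad D_C\leq w^2|C|\log e .
\]
\end{lemma}

The proof is in Appendix~A. Now let $C$ be a bin $b\geq2$ of $\eta$. If $k_b=1$,
then $\Lambda_C=D_C=0$. If $k_b\geq2$, then $k_b\leq2\log k_b!$. Apply the lemma
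with $v^2\geq n^\varepsilon$ and, by \eqref{eq:near}, $w=n^{-\varepsilon}$. In
both cases,
\begin{equation}\label{eq:gain}
 \Lambda_C-D_C\geq\bigl(1-e^{-n^\varepsilon}-2n^{-2\varepsilon}\log e\bigr)
 \log k_b!\geq(1-\varepsilon)\log k_b!.
\end{equation}
The last step uses $e^{-x}\leq x^{-2}$, $2\log e<3$, and
$4n^{-2\varepsilon}\leq4/\ln^2n\leq\varepsilon$ for $n\geq30$. Substituting
\eqref{eq:gain} in \eqref{eq:relabel} proves the theorem.
\end{proof}

\subsection{Lower Bounds}

For any source, define
\begin{equation}\label{eq:S1}
 S_1=\min\Bigl\{\,m+\sum_{b\geq1}\log\kappa_b!\,,\ \
 \sum_{b=1}^{A_\xi}\log\kappa'_b!\,\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:lb}
Assume \eqref{eq:eps}. If every letter is large, then
\[
 H(\Psi^n)\geq nH(X)-S_1-o(1).
\]
\end{theorem}

Here $m=k$. The two entries of \eqref{eq:S1} give the two bounds of
\cite[Theorem 2]{partI}. The $o(1)$ term is at most
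$\exp\{-(1-o(1))n^\varepsilon\}$.

\begin{proof}
For any source, rank the letters by decreasing count. Break ties among occurring
letters by first occurrence, and ties among absent letters by decreasing letter
number. Let $R$ be the vector of ranks of the large letters. It has $m<n$
entries, each at most $n+m$, so it takes at most $(2n)^n$ values.

The pattern shows the count and the first occurrence of each of its indices, so
it shows the rank of $X_t$ for every $t$. Therefore $\Psi^n$ and $R$ together
reveal every position that holds a large letter, and the letter it holds. When
all letters are large, this gives
\begin{equation}\label{eq:rank}
 H(X^n\mid\Psi^n)\leq H(R).
\end{equation}
Call an ordering of the large letters \emph{admissible} if, for each $b$, the
letters in bin $b$ of $\xi$ come after all letters in bins $b+2,b+3,\ldots$.

\begin{lemma}\label{lem:order}
For $u>1$, let $\Gev_u$ be the event that $N_i>N_j$ for all $i,j$ with
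$s_i-s_j\geq u$. Then $\Gev_u$ fails with probability at most
$2n^2e^{-(u-1)^2}$.
\end{lemma}

\begin{lemma}\label{lem:count}
There are at most $2^{S_1}$ admissible orderings.
\end{lemma}

These lemmas are proved in Appendices B and C. Take $u=\gamma n^{\varepsilon/2}$
with $\gamma>0$ fixed. Since $\ln n=o(n^\varepsilon)$, the probability $q$ that
$\Gev_u$ fails is at most $\exp\{-(\gamma^2-o(1))n^\varepsilon\}$, which decays
faster than any power of $n$. If $R$ takes at most $M$ values on $\Gev_u$, then
conditioning on the indicator of this event gives
\begin{equation}\label{eq:fano}
 H(R)\leq\log M+h_2(q)+qn\log(2n)=\log M+o(1).
\end{equation}
For the theorem, let $\gamma=1$. By \eqref{eq:far}, the ranking is admissible on
$\Gev_u$, so we may take $M=2^{S_1}$. Combine \eqref{eq:basic}, \eqref{eq:rank},
and \eqref{eq:fano}.
\end{proof}

\section{Bounds for Very Large Alphabets}\label{sec:very}

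Small letters are now allowed, in any number. Each of the two arguments needs
only a rule for describing them.

\subsection{Upper Bounds}

\begin{theorem}\label{thm:genub}
Assume \eqref{eq:eps} and $n\geq30$. For every source, \eqref{eq:genub} holds
with
\[
 F_b=(n\varphi_b-L_b)\log\ell_b
 +n\varphi_b\,h_2\Bigl(\frac{L_b}{n\varphi_b}\Bigr).
\]
Moreover,
\begin{equation}\label{eq:F0}
 F_0\leq V\log\frac{en\varphi_0\ell_0}{V},\qquad\text{where}\quad
 V=\frac{n^2}{2}\sum_{i=1}^{k_0}\theta_i^2 .
\end{equation}
\end{theorem}

Substituting \eqref{eq:F0} in \eqref{eq:genub} gives exactly
\cite[Theorem 3]{partI}.

\begin{proof}
Shuffle the large letters within their bins of $\eta$, and set
$Y_t=\sigma(X_t)$ when $X_t$ is large. When $X_t$ lies in bin $b\in\{0,1\}$, set
\[
 Y_t=\begin{cases}
 (b,0)&\text{if $X_t$ has not occurred before,}\\
 (b,j)&\text{if $X_t$ repeats the $j$th distinct letter seen from bin $b$.}
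 \end{cases}
\]
The positions marked $(b,j)$ hold the same letter as the $j$th position marked
$(b,0)$. Thus $Y^n$ still determines $\Psi^n$. The new entries are functions of
$X^n$, so \eqref{eq:chain} still holds, with $C$ running over the bins $b\geq2$.

Given that $X_T$ lies in bin $b\in\{0,1\}$, the symbol $Y_T$ equals $(b,0)$ with
probability $L_b/(n\varphi_b)$, and otherwise takes one of at most $\ell_b$
values. Its conditional entropy is therefore at most $F_b/(n\varphi_b)$. By the
grouping rule for entropy,
\[
 nH(Y_T)\leq nH^{(0,1)}(X)+\sum_CD_C+F_0+F_1 .
\]
Together with \eqref{eq:chain} and \eqref{eq:gain}, this proves
\eqref{eq:genub}.

For \eqref{eq:F0}, let $r=n\varphi_0-L_0$ be the mean number of repetitions in
bin $0$. There are no more repetitions than pairs of positions holding the same
letter, so $r\leq V$. Also $V\leq n\varphi_0$, because $n\theta_i\leq1$ in this
bin. The inequality $h_2(x)\leq x\log(e/x)$ gives
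$F_0\leq r\log(en\varphi_0\ell_0/r)$, and the right side increases with $r$ for
$r\leq n\varphi_0\ell_0$. So $r$ may be replaced by $V$.
\end{proof}

Other choices of classes give the three variants in \cite[Corollary 1]{partI}.
For the first, treat bins $0$ and $1$ as a single bin. For the other two, use
the pairs $(b,j)$ only for bin $0$. Shuffle the remaining letters either not at
all, or within the bins of the grid $b^2/n^{1+\varepsilon}$. In the last case,
keep $\Lambda_C$ as it is, and bound $D_C$ by Lemma~\ref{lem:class} with
$w=n^{-\varepsilon/2}$. This replaces the constant $9$ of that corollary by $1$.

\subsection{Lower Bounds}\label{sec:genlower}

\begin{theorem}\label{thm:genlb}
Assume \eqref{eq:eps}, and fix constants $0<\vartheta^-<1<\vartheta^+$. Let
$k^-$ and $k^+$ be the numbers of letters with probabilities in
$(\vartheta^-\xi_1,\xi_1]$ and $(\xi_1,\vartheta^+\xi_1]$, respectively. For
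every source, \eqref{eq:genlb} holds with $S_1$ as in \eqref{eq:S1} and
\begin{gather*}
 S_2=\sum_{i=1}^{k_{01}}(n\theta_i-p_i)\log\frac{\varphi_{01}}{\theta_i},
 \qquad
 S_3=(\log e)\sum_{i=1}^{k_{01}}(L_{01}-i)^+\frac{\theta_i}{\varphi_{01}},\\
 S_4=\log\binom{k^-+k^+}{k^+}.
\end{gather*}
\end{theorem}

This is \cite[Theorem 4]{partI}, with $m$ in place of $m\log3$ in $S_1$. The two
further estimates of $S_2$ listed there are termwise substitutions. For
$i<k_{01}$ we have $\theta_i\leq1/2$, and hence
$n\theta_i-p_i\geq n\theta_i-1+e^{-n(\theta_i+\theta_i^2)}$. For $i=k_{01}$, use
$n\theta_i-p_i\geq(n\theta_i-1)^+$. For $i\leq k_0$, Bonferroni's inequality
gives\footnote{The last factor is at least the factor $1-n^{-\varepsilon}$ of
\cite{partI} when $n^{1-\varepsilon}\geq3/2$. In the remaining degenerate range,
the term $1/n$ changes the sum by at most
$\frac n2\max_{i\leq k_0}\theta_i\log(1/\theta_i)=o(1)$, which is absorbed in
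\eqref{eq:genlb}.}
\[
 n\theta_i-p_i\geq\binom n2\theta_i^2-\binom n3\theta_i^3
 \geq\frac{n^2\theta_i^2}{2}\Bigl(1-\frac1n-\frac{1}{3n^{\varepsilon}}\Bigr).
\]

\begin{proof}
Let $R$ be as in the proof of Theorem~\ref{thm:lb}. Let $W=(W_1,\ldots,W_K)$
list the distinct small letters of $X^n$ in order of first occurrence. The pair
$(\Psi^n,R)$ identifies the large letters and determines $K$, and $W$ then
identifies the remaining letters. Hence
\begin{equation}\label{eq:split}
 H(X^n\mid\Psi^n)\leq H(R)+H(W\mid K).
\end{equation}

To bound $H(R)$, take $\gamma=\min\{\sqrt{\vartheta^+}-1,\,1-\sqrt{\vartheta^-}\}<1$
and $u=\gamma n^{\varepsilon/2}$. The following statements hold on $\Gev_u$.
\begin{enumerate}
\item The relative order of the large letters is admissible, by \eqref{eq:far}.
\item The $m-k^+$ letters with probability above $\vartheta^+\xi_1$ precede all
small letters. So the ranks $1,\ldots,m-k^+$ all belong to large letters.
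\item Every large letter precedes all letters with probability at most
$\vartheta^-\xi_1$. So no large letter has rank above $m+k^-$.
\end{enumerate}
By the last two statements, the set of ranks held by large letters is fixed by
choosing $k^+$ ranks out of $k^-+k^+$. This set and the relative order determine
$R$. Lemma~\ref{lem:count} and \eqref{eq:fano} now give
\begin{equation}\label{eq:HR}
 H(R)\leq S_1+S_4+o(1).
\end{equation}

To bound $H(W\mid K)$, write $\varphi=\varphi_{01}$. Drawing $K$ small letters
without replacement, each draw proportional to the $\theta_i$, defines a
distribution on lists of length $K$. Then
\begin{align}
 H(W\mid K)&\lstep{a}E\sum_{j=1}^K\Bigl[\log\frac{\varphi}{\theta_{W_j}}
 +\log\Bigl(1-\frac{\theta_{W_1}+\cdots+\theta_{W_{j-1}}}{\varphi}\Bigr)\Bigr]
 \nonumber\\
 &\lstep{b}\sum_{i=1}^{k_{01}}p_i\log\frac{\varphi}{\theta_i}
 -(\log e)\sum_{i=1}^{k_{01}}E\bigl[(K-i)^+\bigr]\frac{\theta_i}{\varphi}
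 \nonumber\\
 &\lstep{c}\sum_{i=1}^{k_{01}}p_i\log\frac{\varphi}{\theta_i}-S_3 .\label{eq:HW}
\end{align}
Step $(a)$ bounds entropy by cross entropy with respect to this distribution.
Step $(b)$ uses $\ln(1-x)\leq-x$ and the fact that any $j-1$ distinct letters
have total probability at least $\theta_1+\cdots+\theta_{j-1}$. Step $(c)$ is
Jensen's inequality, with $EK=L_{01}$.

Finally, $H(X)=H^{(01)}(X)+\sum_{i\leq k_{01}}\theta_i\log(\varphi/\theta_i)$.
Substituting this identity and \eqref{eq:split}--\eqref{eq:HW} in
\eqref{eq:basic} gives \eqref{eq:genlb}.
\end{proof}

\section{Entropy Range}\label{sec:range}

The relabeling inequality \eqref{eq:relabel} holds for every partition. Using
bins of width $1$ on the scale of the $s_i$ gives a bound that depends only on
$k$ and $n$.

\begin{theorem}\label{thm:range}
If $k\geq3$ and $n\theta_1\geq\ln k$, then \eqref{eq:range} holds. In particular,
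fix $\delta>0$, and let $\varepsilon,\varepsilon_1>0$ both be at least
$(1+\delta)(\ln\ln k)/(\ln n)$. If $\theta_1>n^{-1+\varepsilon_1}$ and
$k\geq n^{1/3+\varepsilon}$, then for all sufficiently large $n$,
\begin{equation}\label{eq:rangeorig}
 nH(X)-\log k!\ \leq\ H(\Psi^n)\ \leq\
 nH(X)-\frac32\,k\log\frac{k}{en^{1/3+\varepsilon/2}} .
\end{equation}
\end{theorem}

\begin{proof}
At most $k!$ sequences share a pattern, which gives the right side of
\eqref{eq:range}. For the left side, partition the letters by the value of
$\lfloor s_i\rfloor$, and let $c_b$ letters have the value $b$. Apply
\eqref{eq:relabel} and Lemma~\ref{lem:class}, with $w=1$ and $v^2\geq\ln k$.
Since $\frac1k\sum_b\log c_b!\leq\log k\leq k$ and $c!\geq(c/e)^c$,
\[
 H(X^n\mid\Psi^n)\geq\Bigl(1-\frac1k\Bigr)\sum_b\log c_b!-k\log e
 \geq k\log\frac{k}{2e^2}-kH(B),
\]
where $P(B=b)=c_b/k$. By Cauchy--Schwarz,
$EB\leq\frac1k\sum_is_i\leq\mu$, where $\mu=\sqrt{n/k}$. Also $\mu\geq1$, because
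$n/k\geq n\theta_1>1$. Cross entropy with respect to the geometric distribution
of mean $\mu$ on $\{0,1,\ldots\}$ gives
\[
 H(B)\leq\log(1+\mu)+\mu\log(1+1/\mu)\leq\log(2e\mu).
\]
The last two displays prove \eqref{eq:range}.

Under the remaining hypotheses, $k\geq n^{1/3}\to\infty$, and both
$n\theta_1$ and $n^\varepsilon$ are at least $\ln k$. So \eqref{eq:range}
applies, and it implies \eqref{eq:rangeorig} as soon as
$n^{3\varepsilon/4}\geq4e^{3/2}$.
\end{proof}

\section{Summary and Conclusions}

The five theorems of \cite{partI} were derived from two facts. A pattern is
unchanged by relabeling, so its entropy is at most the information that a
relabeled copy carries about the sequence. A pattern also reveals the rank of
every letter in the sequence, so what it omits about the large letters is at
most the entropy of their ranks. In both arguments the errors depend only on
differences of the numbers $\sqrt{n\theta_i}$, which accounts for the quadratic
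spacing of the grids.

\appendix

\section*{Appendix A -- Proof of Lemma~\ref{lem:class}}

Let $c=|C|$. The quantity $\log[c!/(c-K_C)!]$ is the sum of the $K_C$ largest
numbers among $\log1,\ldots,\log c$, so it is at least $(K_C/c)\log c!$. The
first bound follows from $EK_C=\sum_{i\in C}p_i\geq c(1-e^{-v^2})$.

Let $a$ and $a'$ be the smallest and largest probabilities in $C$, and write
$\rho=\rho_C$. Then $\theta_i^2\leq(a+a')\theta_i-aa'$ for $i\in C$. Using
$\ln x\leq x-1$, this inequality, and $\rho+aa'/\rho\geq2\sqrt{aa'}$ in turn,
\[
 \sum_{i\in C}\theta_i\ln\frac{\theta_i}{\rho}
 \leq\sum_{i\in C}\frac{\theta_i^2}{\rho}-c\rho
 \leq c\Bigl(a+a'-\frac{aa'}{\rho}-\rho\Bigr)
 \leq c\bigl(\sqrt{a'}-\sqrt a\bigr)^2\leq\frac{cw^2}{n}.
\]
Multiplying by $n\log e$ gives the second bound. \hfill$\Box$

\section*{Appendix B -- Proof of Lemma~\ref{lem:order}}

For $\theta_i>\theta_j$, Markov's inequality with $z=\sqrt{\theta_i/\theta_j}$
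gives
\begin{equation}\label{eq:pair}
 P(N_j\geq N_i)\leq Ez^{N_j-N_i}
 =\Bigl(1-\theta_i-\theta_j+2\sqrt{\theta_i\theta_j}\Bigr)^n
 \leq e^{-(s_i-s_j)^2}.
\end{equation}
To keep the union bound independent of $k$, repeatedly merge two letters of
total probability at most $1/n$, until no such pair remains. The resulting
source has at most $2n$ letters.

Suppose that $s_i-s_j\geq u>1$. Then $\theta_i>1/n$, so $i$ was not merged, and
there are fewer than $n$ such $i$. The new letter $j'$ containing $j$ satisfies
$N_{j'}\geq N_j$ and $s_{j'}\leq\max\{s_j,1\}\leq s_j+1$. Thus, if $\Gev_u$
fails, then $N_{j'}\geq N_i$ for one of at most $2n^2$ pairs with
$s_i-s_{j'}\geq u-1$. Apply \eqref{eq:pair} to the merged source and sum over
these pairs. \hfill$\Box$

\section*{Appendix C -- Proof of Lemma~\ref{lem:count}}

In an admissible ordering, the letters of the even bins appear bin by bin, in
decreasing order of $b$. The same is true of the odd bins. The ordering is
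therefore determined by the set of places held by letters of odd bins, together
with the order inside each bin. This gives at most $2^m\prod_{b\geq1}\kappa_b!$
orderings.

Alternatively, build the ordering from the highest bin down. The letters of bin
$b$ must follow those of bins $b+2,b+3,\ldots$. So only their positions relative
to each other and to the already ordered bin $b+1$ remain to be chosen. There are
at most $(\kappa_b+\kappa_{b+1})!/\kappa_{b+1}!$ choices. This number is $1$ if
$\kappa_b=0$, and at most $\kappa'_b!$ otherwise. It is also $1$ for $b>A_\xi$,
where $\kappa_b+\kappa_{b+1}\leq1$. This gives at most
$\prod_{b=1}^{A_\xi}\kappa'_b!$ orderings. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{aberg} J. {\AA}berg, Y. M. Shtarkov, and B. J. M. Smeets,
``Multialphabet coding with separate alphabet description,'' in
\emph{Proc.\ Compression and Complexity of Sequences}, pp.\ 56--65, 1997.

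\bibitem{bhatia} R. Bhatia and C. Davis, ``A better bound on the variance,''
\emph{Amer.\ Math.\ Monthly}, vol.\ 107, no.\ 4, pp.\ 353--357, 2000.

\bibitem{byrne} J. Byrne, N. Linden, and P. Skrzypczyk, ``Reducing measurement
error with adaptivity,'' arXiv:2606.21283, 2026.

\bibitem{choi} Y. Choi and W. Szpankowski, ``Compression of graphical
structures: Fundamental limits, algorithms, and experiments,''
\emph{IEEE Trans.\ Inform.\ Theory}, vol.\ 58, no.\ 2, pp.\ 620--638, 2012.

\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information
Theory}, Wiley, 1991.

\bibitem{gemelos} G. M. Gemelos and T. Weissman, ``On the entropy rate of
pattern processes,'' \emph{IEEE Trans.\ Inform.\ Theory}, vol.\ 52, no.\ 9,
pp.\ 3994--4007, 2006.

\bibitem{han} Y. Han and J. Niles-Weed, ``Approximate independence of
permutation mixtures,'' arXiv:2408.09341, 2024.

\bibitem{osz} A. Orlitsky, N. P. Santhanam, and J. Zhang, ``Universal
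compression of memoryless sources over unknown alphabets,''
\emph{IEEE Trans.\ Inform.\ Theory}, vol.\ 50, no.\ 7, pp.\ 1469--1481, 2004.

\bibitem{osvz} A. Orlitsky, N. P. Santhanam, K. Viswanathan, and J. Zhang,
``Limit results on pattern entropy,'' \emph{IEEE Trans.\ Inform.\ Theory},
vol.\ 52, no.\ 7, pp.\ 2954--2964, 2006.

\bibitem{paton} J. Paton, H. Hartle, H. Stepanyants, P. van der Hoorn, and
D. Krioukov, ``Entropy of labeled versus unlabeled networks,''
arXiv:2204.08508, 2022.

\bibitem{pitman} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture
Notes in Mathematics, vol.\ 1875, Springer, 2006.

\bibitem{itw} G. I. Shamir, ``Bounds on the entropy of patterns of i.i.d.\
sequences,'' in \emph{Proc.\ IEEE Information Theory Workshop}, pp.\ 202--206,
2005; arXiv:cs/0504049.

\bibitem{average} G. I. Shamir, ``Universal lossless compression with unknown
alphabets -- the average case,'' \emph{IEEE Trans.\ Inform.\ Theory}, vol.\ 52,
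no.\ 11, pp.\ 4915--4944, 2006.

\bibitem{partI} G. I. Shamir, ``Patterns of i.i.d.\ sequences and their
entropy -- Part I: General bounds,'' arXiv:cs/0605046, 2006.

\bibitem{partII} G. I. Shamir, ``Patterns of i.i.d.\ sequences and their
entropy -- Part II: Bounds for some distributions,'' arXiv:0711.2102, 2007.

\end{thebibliography}

\end{document}
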